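\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=24cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\geo}{\partial_{\infty}}
\newcommand{\taumod}{\tau_{mod}}
\newcommand{\simod}{\sigma_{mod}}
\newcommand{\Flagt}{\operatorname{Flag}(\tau_{mod})}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ost}{\operatorname{ost}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\tangle}{\angle_{Tits}}
\newcommand{\diamo}{\diamondsuit}

\title{Morse quasigeodesics in symmetric spaces:\\
Local-to-global principle via nested shadows}
\author{Claude}
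\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the local-to-global principle of Kapovich, Leeb and
Porti for Morse quasigeodesics and maps, in its full generality.
It rests on the observation that the shadows of balls of one fixed radius
are nested along a local Morse quasigeodesic.
The proof contains a single compactness argument and assumes only textbook
facts about symmetric spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A path in a Gromov hyperbolic space is a quasigeodesic as soon as its subpaths
of some sufficiently large length are uniform quasigeodesics \cite{CDP}.
This fails in the euclidean plane, and hence in symmetric spaces $X$ of higher
rank. Kapovich, Leeb and Porti found that it becomes true again for
{\em Morse quasigeodesics}, whose subpaths are required to stay $D$-close to
{\em diamonds}. The opening of the diamonds is prescribed by a subset $\Theta$
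of the spherical Weyl chamber. One has to allow $\Theta$ to be replaced by an
arbitrarily small enlargement $\Theta'$, which is written $\Theta<\Theta'$.

The purpose of this paper is to give a simpler proof of their result,
\cite[Theorem~1.1]{KLP}, which first appeared in \cite[\S7]{morse}:

\begin{thm}[Local-to-global principle]\label{thm:main}
Let $X$ be a symmetric space of noncompact type.
Given $\Theta<\Theta'$ and $D,L,A$, one can find a scale $S$ and constants
$D',L',A'$ for which all $S$-local $(\Theta,D,L,A)$-Morse quasigeodesics in $X$
are $(\Theta',D',L',A')$-Morse quasigeodesics.
\end{thm}

The terms are explained in section~\ref{sec:prelim} and
Definition~\ref{dfn:morse}. For the applications to the stability and the
algorithmic recognition of Morse (equivalently, Anosov) actions, see \cite{KLP}.

The original proof passes through {\em straight} sequences, whose
``$\zeta$-angles'' are close to $\pi$. One compares $\zeta$-angles with
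distances to parallel sets and shows that these distances decay uniformly along
regular rays. From this one deduces a Morse Lemma for straight spaced sequences.
Points sampled from a Morse quasigeodesic need not form a straight sequence, so
one shows by two more limiting arguments that their successive midpoints do.
Riestenberg \cite{R1} made this proof effective, keeping its outline, and later
obtained a much more efficient straightness criterion for projective Anosov
subgroups \cite{R2}.

\medskip
We work directly with points $x_n$ sampled from the path. Let $\Sh(x,y)$ be the
set of flags pointed at by segments which begin within distance $D+1$ of $x$
and end within distance $D+1$ of $y$. The argument has three steps.

1. Every flag in $\Sh(x_n,x_{n-1})$ is opposite to every flag in
$\Sh(x_n,x_{n+1})$, and their parallel set passes within distance $D+1$ of
$x_n$. This is a matter of continuity (Lemma~\ref{lem:opp}).

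2. It follows that $\Sh(x_n,x_{n+1})\subset\Sh(x_{n-1},x_n)$, because
asymptotic rays do not move apart (Lemma~\ref{lem:nest}).

3. Hence the last forward flag lies in all forward shadows, and the first
backward flag in all backward shadows. By the first step, the sequence follows
their parallel set (Proposition~\ref{prop:approx}).

\medskip
Errors do not accumulate, because each step starts afresh from a local diamond.
Reaching the diamond costs $D$ and adjusting its flags costs $1$.
So the error never has to be made small. This is why we need no midpoints,
no $\zeta$-angles or straight sequences, no comparison of angles with distances
and no decay estimates. Nor do we use the higher rank Morse Lemma
\cite{mlem,BPS}. Like the original proof, and unlike \cite{R1}, ours gives no
numerical value for $S$.

Several ingredients come from earlier work:

\medskip
(a) The plan of finding two flags in nested sets and projecting to their
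parallel set is taken from \cite[\S3.4]{KLP}, where the sets are defined by
inequalities for $\zeta$-angles. So is the use of the uniqueness of opposite
simplices at the end of Proposition~\ref{prop:approx}. Nested sets of flags also
occur as invariant cones in the theory of dominated splittings, see \cite{BPS}.

\medskip
(b) Shadows go back to Sullivan \cite{Sullivan}, and are used in higher rank in
\cite{Albuquerque,anolec}, among others. The device of letting the light source
vary in a ball, which is essential here, appears in negative curvature in
Roblin's memoir \cite{Roblin}. The continuity of the distance to a parallel set,
which underlies Lemma~\ref{lem:opp}, is well known, compare \cite[\S3.1]{DKL}.

\medskip
(c) Lemma~\ref{lem:chain} is not new. It combines the nestedness of
$\Theta$-cones, a consequence of \cite[Proposition~2.10]{anolec}, with a length
estimate like the one in \cite[\S3.5]{KLP}. For completeness we prove both at
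once, by the usual method of Busemann functions.

\medskip
{\bf Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation, lists the standard facts which we
assume, and describes diamonds in terms of chains. Section~\ref{sec:morse}
contains the three steps above, the proof of Theorem~\ref{thm:main} and its
version for maps.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing notation and conventions}

Our setting is that of \cite{KLP}.

\begin{itemize}
\item $X$ is a symmetric space of noncompact type, $G$ is the identity component
of its isometry group, and $s_x$ is the point reflection at $x\in X$.
Balls $B(x,R)$ are closed. For $x\neq y$, the ray from $x$ through $y$ has ideal
endpoint $\xi(xy)\in\geo X$. Convergence in $X\cup\geo X$ refers to the visual
topology.

\item The boundary $\geo X$ is a spherical building, whose apartments are the
boundaries of the maximal flats. It has model chamber $\simod$, Weyl group $W$,
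type map $\theta:\geo X\to\simod$ and opposition involution $\iota$.

\item We fix an $\iota$-invariant face $\taumod\subseteq\simod$. The simplices
of this type form the flag manifold $\Flagt$. The open star
$\ost(\taumod)\subset\simod$ is the union of the open faces whose closures
contain $\taumod$.

\item $\Theta,\Theta'\subset\ost(\taumod)$ are nonempty, compact,
$\iota$-invariant and {\em Weyl-convex}. The last condition says that
$W_{\taumod}\Theta$ is convex in the model apartment, where $W_{\taumod}<W$ is
the stabilizer of $\taumod$. We assume that $\Theta<\Theta'$, that is, $\Theta$
lies in the interior of $\Theta'$ relative to $\simod$.

\item We call $\xi\in\geo X$ {\em regular} (short for $\taumod$-regular) if
$\theta(\xi)\in\ost(\taumod)$, and {\em $\Theta$-regular} if
$\theta(\xi)\in\Theta$. The smallest simplex containing a regular point $\xi$
has a unique face $\tau(\xi)$ of type $\taumod$. Thus every apartment containing
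$\xi$ contains $\tau(\xi)$. A segment $xy$ is ($\Theta$-)regular if $x\neq y$
and $\xi(xy)$ is ($\Theta$-)regular. We then put $\tau(xy)=\tau(\xi(xy))$.

\item For $\tau\in\Flagt$, the set $\st_\Theta(\tau)$ consists of the
$\Theta$-regular points $\xi$ with $\tau(\xi)=\tau$. The cone
$V(x,\st_\Theta(\tau))$ is the union of the rays from $x$ to these points.
The {\em $\Theta$-diamond} with tips $x,z$ is defined, for $\Theta$-regular
$xz$, by
\[
\diamo_\Theta(x,z)=V\bigl(x,\st_\Theta(\tau(xz))\bigr)\cap
V\bigl(z,\st_\Theta(\tau(zx))\bigr).
\]

\item For opposite $\tau_\pm\in\Flagt$, the {\em parallel set}
$P(\tau_-,\tau_+)$ is the union of the maximal flats whose boundaries contain
$\tau_-$ and $\tau_+$.
\end{itemize}

\subsection{Basic facts about symmetric spaces}

We assume the following standard facts, see \cite{BGS,Eberlein} or the review in
\cite[\S2]{anolec}.

\begin{enumerate}
\item[(F1)] {\em Rays.} The distance between asymptotic unit speed rays is a
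nonincreasing function of time. Consequently, if $z_k\to\xi\in\geo X$, the
points $u_k$ stay in a bounded set and $d(v_k,z_k)$ is bounded, then
$\xi(u_kv_k)\to\xi$. (The ray from a base point to $\xi(u_kv_k)$ passes within
bounded distance of $z_k$.)

\item[(F2)] {\em Busemann functions.} The derivative of the Busemann function
$b_\eta$ at $x$ in the direction of $\xi\in\geo X$ is $-\cos\angle_x(\eta,\xi)$.
Moreover, $\angle_x(\eta,\xi)\le\tangle(\eta,\xi)\le\pi$.

\item[(F3)] {\em Apartments.} Any two ideal points lie in an apartment. Between
any two apartments there is a type preserving isometry fixing their intersection
pointwise. An apartment contains exactly one simplex opposite to each of its
simplices.

\item[(F4)] {\em Continuity.} The map $\theta$ is continuous, and so is the map
$\xi\mapsto\tau(\xi)$ on the open set of regular points. (Identify $\simod$ with
a chamber and let $K<G$ be the stabilizer of a point of $X$. Then $\geo X$ is a
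quotient of the compact space $K\times\simod$, and the two maps send $k\bar\xi$
to $\bar\xi$ and to $k\taumod$.)

\item[(F5)] {\em Opposite pairs.} The pairs of opposite simplices form a single
open $G$-orbit in $\Flagt\times\Flagt$. So for each such pair the map
$g\mapsto(g\tau_-,g\tau_+)$ from $G$ to this product is open.

\item[(F6)] {\em Parallel sets.} We have $s_x\tau_-=\tau_+$ if and only if
$\tau_\pm$ are opposite and $x\in P(\tau_-,\tau_+)$. Any two points of
$P(\tau_-,\tau_+)$ lie in a maximal flat whose boundary contains $\tau_-$ and
$\tau_+$.
\end{enumerate}

If $xy$ is ($\Theta$-)regular then, by $\iota$-invariance, so is $yx$.
Both $s_x$ and $s_y$ exchange the ends of the line through $x$ and $y$. Hence
\begin{equation}\label{eq:flip}
\tau(yx)=s_x\tau(xy)=s_y\tau(xy).
\end{equation}

\subsection{Chains and diamonds}

\begin{dfn}[Chain]
A sequence $(y_0,\dots,y_m)$ in $X$, $m\ge1$, is a {\em $\Theta$-chain}
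(towards $\tau$) if all segments $y_iy_{i+1}$ are $\Theta$-regular and have the
same simplex $\tau(y_iy_{i+1})=\tau$.
\end{dfn}

By \eqref{eq:flip}, the simplex $\hat\tau=s_{y_i}\tau$ does not depend on $i$.
So the chain lies in $P(\hat\tau,\tau)$, and its reverse is a $\Theta$-chain
towards $\hat\tau$.

A point $y\ne x,z$ lies in $\diamo_\Theta(x,z)$ exactly when $xy$ and $zy$ are
$\Theta$-regular, $\tau(xy)=\tau(xz)$ and $\tau(zy)=\tau(zx)$. The reflection
$s_z$ turns the last equation into $\tau(yz)=\tau(xz)$. Thus, for $y\neq x,z$,
\begin{equation}\label{eq:diamond}
y\in\diamo_\Theta(x,z)\iff (x,y,z)\text{ is a $\Theta$-chain towards }\tau(xz).
\end{equation}

\begin{lem}[Chains lie in diamonds]\label{lem:chain}
There is a constant $c(\Theta)>0$ such that for every $\Theta$-chain
$(y_0,\dots,y_m)$ the segment $y_0y_m$ is $\Theta$-regular, the chain lies in
$\diamo_\Theta(y_0,y_m)$, and
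\[
d(y_0,y_m)\ge c(\Theta)\,\ell,\qquad\text{where }\ell=\sum_i d(y_i,y_{i+1}).
\]
\end{lem}

\begin{proof}
Let $\tau$ be the simplex of the chain. By (F6) there is a maximal flat $F$
through $y_0$ and $y_m$ with $\tau\subset\geo F$. Regard $F$ as a euclidean
vector space with origin $y_0$ and unit sphere $\geo F$. The set
$E=\st_\Theta(\tau)\cap\geo F$ is congruent to $W_{\taumod}\Theta$, so it is
compact and spherically convex. It lies in an open hemisphere, since a root which
is positive on $\inte(\tau)$ is positive on $E$. Therefore its convex hull
$Q\subset F$ consists of positive multiples of vectors in $E$, and has distance
$c(\Theta)>0$ from the origin. We claim that $y_m/\ell\in Q$.

Let $\eta\in\geo F$ and $\xi_i=\xi(y_iy_{i+1})$. An apartment through $\eta$ and
$\xi_i$ contains $\tau$. By (F3) we can map it onto $\geo F$ fixing $\eta$ and
$\tau$. This sends $\xi_i$ to a point $\xi_i'\in E$ with
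$\langle\eta,\xi_i'\rangle=\cos\tangle(\eta,\xi_i)$. By (F2), the function
$-b_\eta$ has slope at least $\langle\eta,\xi_i'\rangle$ along $y_iy_{i+1}$.
Hence
\[
\langle\eta,y_m\rangle=b_\eta(y_0)-b_\eta(y_m)
\ge\sum_i d(y_i,y_{i+1})\langle\eta,\xi_i'\rangle
\ge\ell\,\min_{q\in Q}\langle\eta,q\rangle .
\]
As $\eta$ was arbitrary, no hyperplane strictly separates $y_m/\ell$ from the
compact convex set $Q$. This proves the claim.

It follows that $d(y_0,y_m)\ge c(\Theta)\ell$ and that $y_0y_m$ is
$\Theta$-regular with $\tau(y_0y_m)=\tau$. The same holds for subchains.
So $(y_0,y_i,y_m)$ is a $\Theta$-chain towards $\tau$ for $0<i<m$, and
$y_i\in\diamo_\Theta(y_0,y_m)$ by \eqref{eq:diamond}.
\end{proof}

\section{Morse quasigeodesics and maps}\label{sec:morse}

In this section we show that a sequence is close to a chain provided that each
three consecutive points are close to a chain with long edges.
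Theorem~\ref{thm:main} follows by applying this to equally spaced points on the
path. Throughout, we fix $\Theta<\Theta'$ and $D$, and put
\[
R=D+1 .
\]

\subsection{Morse quasigeodesics and Morse triples}

We first recall the definitions from \cite{KLP}.

\begin{dfn}[Morse and local Morse quasigeodesics]\label{dfn:morse}
Let $I\subset\R$ be an interval. A map $p:I\to X$ is a
{\em $(\Theta,D,L,A)$-Morse quasigeodesic} if for all $t<t'$ in $I$:

(i) $L^{-1}(t'-t)-A\le d(p(t),p(t'))\le L(t'-t)+A$;

(ii) every point of $p([t,t'])$ is within distance $D$ of one and the same
$\Theta$-diamond, whose tips are within distance $D$ of $p(t)$ and $p(t')$,
respectively.

\noindent
It is an {\em $S$-local} $(\Theta,D,L,A)$-Morse quasigeodesic if (i) and (ii)
hold whenever $t'-t\le S$.
\end{dfn}

We will use the local condition (ii) for only three points at a time.

\begin{dfn}[Morse triple]
A triple $(x_-,x,x_+)$ in $X$ is {\em $l$-Morse} if there is a $\Theta$-chain
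$(z_-,z,z_+)$, called a {\em model}, such that
\[
d(x,z)\le D,\qquad d(x_\pm,z_\pm)\le D,\qquad d(z,z_\pm)\ge l .
\]
\end{dfn}

The reverse of an $l$-Morse triple is again $l$-Morse.

\subsection{Shadows}

\begin{dfn}[Shadow]
For $x,y\in X$ we put
\[
\Sh(x,y)=\{\tau(uv):\ u\in B(x,R),\ v\in B(y,R),\ uv\text{ regular}\}
\subset\Flagt .
\]
\end{dfn}

The next lemma is our only limiting argument.

\begin{lem}[Opposite shadows]\label{lem:opp}
There is $l=l(\Theta,\Theta',D)\ge3$ such that every $l$-Morse triple
$(x_-,x,x_+)$, with model $(z_-,z,z_+)$, has the following properties.

(i) All segments from $B(x,R)$ to $B(x_\pm,R)$ are $\Theta'$-regular.

(ii) Any two simplices $\tau_-\in\Sh(x,x_-)$ and $\tau_+\in\Sh(x,x_+)$ are
opposite, and $P(\tau_-,\tau_+)$ meets the ball $B(z,1)\subset B(x,R)$.
\end{lem}

\begin{proof}
Otherwise there is, for each integer $k\ge3$, a $k$-Morse triple
$(x_-^k,x^k,x_+^k)$ with model $(z_-^k,z^k,z_+^k)$, and there are points
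$u_\pm^k\in B(x^k,R)$ and $v_\pm^k\in B(x_\pm^k,R)$, such that either one of the
two segments $u_\pm^kv_\pm^k$ violates (i), or their simplices violate (ii).
Using the action of $G$ and passing to a subsequence, we may assume that $z^k=z$
is constant and that $z_\pm^k\to\xi_\pm\in\geo X$.

The points $\xi_\pm=\lim\xi(zz_\pm^k)$ are $\Theta$-regular by (F4).
Put $\tau_\pm=\tau(\xi_\pm)$. Since the models are chains, \eqref{eq:flip} gives
$s_z\tau(zz_-^k)=\tau(z_-^kz)=\tau(zz_+^k)$. In the limit $s_z\tau_-=\tau_+$.
So $\tau_\pm$ are opposite and $z\in P(\tau_-,\tau_+)$.

The distances $d(u_\pm^k,z)$ and $d(v_\pm^k,z_\pm^k)$ are at most $R+D$.
Hence $\xi(u_\pm^kv_\pm^k)\to\xi_\pm$ by (F1). By (F4) and $\Theta<\Theta'$, the
segments $u_\pm^kv_\pm^k$ are $\Theta'$-regular for large $k$, and their
simplices $\tau_\pm^k$ converge to $\tau_\pm$. By (F5), the pairs
$(g\tau_-,g\tau_+)$ with $g\in G$ and $d(gz,z)<1$ form a neighborhood of
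$(\tau_-,\tau_+)$. So for large $k$ the pair $(\tau_-^k,\tau_+^k)$ has this
form. It is then opposite, and its parallel set contains $gz\in B(z,1)$.
This is a contradiction.
\end{proof}

From now on, $l$ denotes this constant.

\begin{lem}[Nested shadows]\label{lem:nest}
If $(x_-,x,x_+)$ is $l$-Morse, then $\Sh(x,x_+)\subset\Sh(x_-,x)$.
\end{lem}

\begin{proof}
Let $\tau_+\in\Sh(x,x_+)$. Choose a model $(z_-,z,z_+)$ and put
$\tau_-=\tau(zz_-)\in\Sh(x,x_-)$. Lemma~\ref{lem:opp} provides a point
$w\in P(\tau_-,\tau_+)$ with $d(w,z)\le1$. Let $w_-$ be the point at distance
$d(z,z_-)$ from $w$ on the ray from $w$ to $\xi(zz_-)$. Then $d(w_-,z_-)\le1$ by
(F1). Thus $w_-w$ is a regular segment from $B(x_-,R)$ to $B(x,R)$. By
\eqref{eq:flip} and (F6),
\[
\tau(w_-w)=s_w\tau(ww_-)=s_w\tau_-=\tau_+ . \qedhere
\]
\end{proof}

\subsection{Approximating sequences by chains}

\begin{prop}[Local-to-global principle for sequences]\label{prop:approx}
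Let $x_0,\dots,x_N\in X$, $N\ge3$, and suppose that $(x_{n-1},x_n,x_{n+1})$ is
$l$-Morse for $0<n<N$. Then there is a $\Theta'$-chain $(y_1,\dots,y_{N-1})$
with $d(x_n,y_n)\le R$.
\end{prop}

\begin{proof}
Put $\tau_-=\tau(x_1x_0)$ and $\tau_+=\tau(x_{N-1}x_N)$; these segments are
regular by Lemma~\ref{lem:opp}(i). Lemma~\ref{lem:nest}, applied to the triples
and to their reverses, yields
\begin{gather*}
\tau_+\in\Sh(x_{N-1},x_N)\subset\Sh(x_{N-2},x_{N-1})\subset\dots\subset
\Sh(x_0,x_1),\\
\tau_-\in\Sh(x_1,x_0)\subset\Sh(x_2,x_1)\subset\dots\subset\Sh(x_N,x_{N-1}).
\end{gather*}
By Lemma~\ref{lem:opp}(ii), the simplices $\tau_\pm$ are opposite, and for
$0<n<N$ we can pick $y_n\in P(\tau_-,\tau_+)\cap B(x_n,R)$.

Let $0<n<N-1$. The segment $y_ny_{n+1}$ is $\Theta'$-regular by
Lemma~\ref{lem:opp}(i). Its simplex $\tau(y_ny_{n+1})$ belongs to
$\Sh(x_n,x_{n+1})$ by definition, so it is opposite to
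$\tau_-\in\Sh(x_n,x_{n-1})$ by Lemma~\ref{lem:opp}(ii). By (F6), the segment
lies in a maximal flat $F$ with $\tau_\pm\subset\geo F$. The apartment $\geo F$
contains $\tau(y_ny_{n+1})$, and its only simplex opposite to $\tau_-$ is
$\tau_+$. Hence $\tau(y_ny_{n+1})=\tau_+$.
\end{proof}

\subsection{Local Morse quasigeodesics}

It remains to choose the constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $l$ from Lemma~\ref{lem:opp} and $c=c(\Theta')$ from Lemma~\ref{lem:chain},
put $h=L(l+2D+A)$ and
\[
S=2h,\qquad D'=3(L+1)h+A+R,\qquad L'=\max(L+1,h/c),\qquad A'=3c+2D' .
\]
Let $p:I\to X$ be an $S$-local $(\Theta,D,L,A)$-Morse quasigeodesic and let
$t<t'$ be in $I$. We verify (i) and (ii) of Definition~\ref{dfn:morse} for
$(\Theta',D',L',A')$.

Cut $[t,t']$ into at most $1+(t'-t)/h$ intervals of length $\le h$.
Since $h\ge A$, we obtain
\begin{equation}\label{eq:upper}
d(p(t),p(t'))\le(L+1)(t'-t)+A .
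\end{equation}
This gives the upper bound in (i), for all pairs of parameters.

Suppose that $t'-t<3h$. Then the lower bound in (i) is negative.
By \eqref{eq:upper} we have $p([t,t'])\subset B(p(t),D'-1)$, so (ii) holds with
the diamond of any $\Theta'$-regular unit segment starting at $p(t)$.

Suppose now that $N=\lfloor(t'-t)/h\rfloor\ge3$, and put $x_n=p(t+nh)$ for
$0\le n\le N$. The local condition (i) gives $d(x_n,x_{n+1})\ge l+2D$.
For $0<n<N$, the local condition (ii) gives points $z_\pm$ and
$z\in\diamo_\Theta(z_-,z_+)$ within distance $D$ of $x_{n\pm1}$ and $x_n$,
respectively. Then $d(z,z_\pm)\ge l$, and $(z_-,z,z_+)$ is a $\Theta$-chain by
\eqref{eq:diamond}. So all triples $(x_{n-1},x_n,x_{n+1})$ are $l$-Morse.

Let $(y_1,\dots,y_{N-1})$ be the $\Theta'$-chain from
Proposition~\ref{prop:approx}. By Lemma~\ref{lem:chain} it lies in
$\diamo_{\Theta'}(y_1,y_{N-1})$. Every $u\in[t,t']$ is within $2h$ of some
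$t+nh$ with $0<n<N$, where we can take $n=1$ for $u=t$ and $n=N-1$ for $u=t'$.
Then $d(p(u),y_n)\le D'$ by \eqref{eq:upper}. This proves (ii).

Finally, the $N-2$ edges of the chain have length at least $l+2D-2R=l-2\ge1$.
Lemma~\ref{lem:chain} therefore gives the lower bound in (i):
\[
d(p(t),p(t'))\ge d(y_1,y_{N-1})-2D'\ge c(N-2)-2D'\ge\frac ch\,(t'-t)-A' .
\qedhere
\]
\end{proof}

\subsection{Local-to-global principle for Morse maps}

As in \cite[\S3.7]{KLP}, the version for maps is a formal consequence.
Let $Z$ be a metric space in which any two points are joined by a
$(\lambda,a)$-quasigeodesic. A map $f:Z\to X$ is {\em $(\Theta,D,L,A)$-Morse} if
$f\circ q$ is a $(\Theta,D,L,A)$-Morse quasigeodesic for every
$(\lambda,a)$-quasigeodesic $q:I\to Z$. It is {\em $S$-locally} so if this holds
whenever $I$ has length at most $S$.

\begin{cor}[Local-to-global principle for maps]
With the constants of Theorem~\ref{thm:main}, every $S$-locally
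$(\Theta,D,L,A)$-Morse map $f:Z\to X$ is $(\Theta',D',L',A')$-Morse.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to each path $f\circ q$.
\end{proof}

Taking for $f$ an orbit map, extended to a Cayley graph, one obtains the
local-to-global principle for Morse actions.

\end{document}
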